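\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\bbc}{\mathbb C}
\newcommand{\bbp}{\mathbb P}
\newcommand{\bbz}{\mathbb Z}
\newcommand{\cald}{\mathcal D}
\newcommand{\cals}{\mathcal S}
\newcommand{\calv}{\mathcal V}
\newcommand{\calh}{\mathcal H}
\newcommand{\bfa}{\mathbf a}
\newcommand{\bfv}{\mathbf v}
\newcommand{\gt}{\mathfrak t}
\newcommand{\teta}{\tilde\eta}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[CSC Sasaki Metrics in Closed Form]{Constant Scalar Curvature Sasaki Metrics in Closed Form on $S^3$-bundles over Riemann Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

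\keywords{Sasaki metrics, constant scalar curvature, fiber join, fat connections}
\subjclass[2020]{Primary: 53C25; Secondary: 53D10}

\begin{abstract}
We give a short proof of a theorem of Boyer and T{\o}nnesen-Friedman: for every $k\geq 1$, an $S^3$-bundle over a Riemann surface of positive genus carries a contact structure with $k$ two dimensional Sasaki cones, each containing exactly one ray of constant scalar curvature (CSC). The CSC contact forms are given by one rational formula on the 5-manifold, whether or not they are quasi-regular. The $k$ cones are placed on one contact structure by a path of connections, and they are distinguished by the homology of fixed point sets. The last argument applies to the non-trivial bundle as well as the trivial one.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Our aim is to give an elementary proof of the main theorem of Boyer and T{\o}nnesen-Friedman \cite[Theorem 1.1]{BT14}, which concerns Sasaki metrics of constant scalar curvature (CSC) on the two oriented $S^3$-bundles over a closed Riemann surface $\Sigma_g$ of genus $g\geq 1$.

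The original proof has three substantial parts. To find the metrics, one identifies the quasi-regular quotients of a Sasaki join as ruled orbifolds, computes their K\"ahler classes, and solves the boundary value problem for admissible extremal metrics. To see that different joins have the same contact structure, one uses the Lalonde--McDuff classification of ruled symplectic 4-manifolds \cite{LM96}. To distinguish the resulting Sasaki cones, one uses equivariant Gromov--Witten invariants.

The first part has been revisited several times. It was extended to general joins in \cite{BT16}, with a treatment of irregular Reeb fields. Boyer, Huang, Legendre and T{\o}nnesen-Friedman \cite{BHLT17} computed the Einstein--Hilbert functional of these joins and showed that the Sasaki--Futaki invariant detects their CSC rays. Apostolov and Calderbank \cite{AC21} replaced the orbifolds by a weighted extremal problem on the regular quotient, and in \cite[Section 4.1]{BT23} this method is applied to our manifolds, viewed as fiber joins in the sense of Yamazaki \cite{Yam99}. In these approaches the metrics come from a boundary value problem on a K\"ahler quotient, which suggests:

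\begin{question}
Can the CSC structures be written down, and compared with one another, directly on the 5-manifold?
\end{question}

They can, and doing so proves the theorem in the following form. As in \cite{BT14}, a ray in a Sasaki cone is called CSC if a CSC metric is reached by a deformation that fixes the Reeb field and the transverse holomorphic structure.

\begin{theorem}\label{main}
Let $M$ be the total space of an oriented $S^3$-bundle over $\Sigma_g$, $g\geq 1$. There are pairwise inequivalent contact structures $\cald_k$, $k\in\bbz^+$, on $M$, and CR structures $(\cald_k,J_m)$ of Sasaki type for $m=0,\ldots,k-1$, with the following properties.
\begin{enumerate}
\item Each Sasaki cone $\kappa(\cald_k,J_m)$ has dimension two.
\item Each of these cones contains exactly one CSC ray. This ray is represented by CSC Sasaki metrics whose transverse K\"ahler structure has a non-trivial Hamiltonian 2-form.
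\item For fixed $k$, the $k$ cones belong to inequivalent $S^1$-equivariant contact structures. In fact, neither their circle actions nor their maximal tori are conjugate by homeomorphisms of $M$.
\end{enumerate}
\end{theorem}

\begin{remark}
The circle action in (3) is any lift to $M$ of the fiberwise rotation of the ruled surface that is the regular quotient. In \cite{BT14}, (3) is proved for the trivial bundle only, and the uniqueness in (2) is asserted among metrics with a Hamiltonian 2-form. That the latter restriction can be dropped also follows from \cite{BHLT17}. We do not discuss the further results of \cite{BT14} on extremal rays that are not CSC.
\end{remark}

The main simplification is formula \eqref{newform}. It assigns to \emph{every} Reeb field in the cone a Sasakian structure whose contact form is visibly smooth and whose scalar curvature is a fractional linear function of a moment map. Such a function is either constant or strictly monotone. In the first case we have a CSC metric, and in the second the Sasaki--Futaki invariant is non-zero. Thus one computation gives both existence and uniqueness, and no differential equation has to be solved. The second simplification is the path of connections in Proposition \ref{same}, which replaces \cite{LM96}.

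To our knowledge these two steps are new. The metrics themselves are those of \cite{BT14}, and the local curvature computation is the usual one for the Calabi ansatz \cite{Cal82,HS02,ACG06}. Fat connections are due to Weinstein \cite{Wei80}, and their use for fiber joins to Lerman \cite{Ler04}. Our path imitates the classical elementary transformations of ruled surfaces. The invariant used for (3) is the five dimensional counterpart of the fixed surface data in Karshon's classification of Hamiltonian circle actions \cite{Kar99}; see \cite{HK15} for irrational ruled surfaces. Beyond textbook material we quote two general results: Hatcher's theorem, used only to list the $S^3$-bundles, and the Sasaki--Futaki obstruction.

The paper is arranged as follows. Section \ref{bundles} describes the manifolds and their Sasaki cones. Section \ref{families} constructs $\cald_k$ and proves (1) and (3). Section \ref{csc} proves (2).

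\section{Sphere Bundles over $\Sigma_g$ and their Sasaki Cones}\label{bundles}

Let $\omega$ be the K\"ahler form of constant curvature and area $2\pi$ on $\Sigma_g$, so that the Ricci form is $2(1-g)\omega$. We omit pullbacks from the notation and put $d^cf=-df\circ J$. The transverse K\"ahler form of a Sasakian structure is the differential of its contact form. Our general reference is \cite{BG08}.

\subsection{Fat Connections}
Let $E\to\Sigma_g$ be a Hermitian vector bundle with a unitary connection $\nabla$. Its curvature is $iA\omega$, where $A$ is a Hermitian endomorphism with $\int(\tr A)\,\omega=-2\pi\deg E$. We call $\nabla$ \emph{fat} if $A$ is positive definite everywhere.

Suppose that $E$ has rank two. On the unit sphere bundle $S(E)$, with tautological section $z$, put $\eta_\nabla=\operatorname{Im}\langle\nabla z,z\rangle$. Choose a unitary frame whose connection matrix vanishes at a given point of $\Sigma_g$. Along the fiber over that point,
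\begin{equation}\label{coupling}
\eta_\nabla=\eta_0,\qquad d\eta_\nabla=d\eta_0+\langle Az,z\rangle\,\omega,
\end{equation}
where $\eta_0$ is the standard contact form of $S^3$. Hence, if $\nabla$ is fat, $\eta_\nabla$ is a contact form. Its Reeb field is the generator $\xi_0$ of scalar multiplication, which does not depend on $\nabla$.

\subsection{The Fiber Join}
Given positive integers $\bfa=(a_1,a_2)$, take any holomorphic line bundles $L_1,L_2$ of degrees $-a_1,-a_2$. Give $L_j$ a Hermitian metric whose Chern connection has curvature $ia_j\omega$, and set
$$E=L_1\oplus L_2,\qquad M_\bfa=S(E).$$
By Hatcher's theorem \cite{Hat83}, the inclusion $SO(4)\subset\mathrm{Diff}^+(S^3)$ is a homotopy equivalence. Since $\pi_1(SO(4))=\bbz_2$, there are two oriented $S^3$-bundles over $\Sigma_g$, distinguished by $w_2$. So $M_\bfa$ is the trivial bundle if $a_1+a_2$ is even and the non-trivial one otherwise.

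For $z=(z_1,z_2)\in E$ put $t_j=|z_j|^2$ and $\theta_j=d^c\log|z_j|$. The form $\theta_j$ is defined where $z_j\neq0$, and there $d\theta_j=a_j\omega$. The product $t_j\theta_j=\frac12d^ct_j$ is smooth everywhere. On $M_\bfa$ we have $t_1+t_2=1$, and the Chern connection gives the contact form
$$\eta=t_1\theta_1+t_2\theta_2.$$
Its kernel $\cald$ is the complex tangent bundle of the hypersurface $M_\bfa\subset E$. The induced CR structure $(\cald,J)$ is strictly pseudoconvex by \eqref{coupling}, because the horizontal spaces of a Chern connection are complex.

\subsection{The Sasaki Cone}
The 2-torus $T$ that rotates $z_1$ and $z_2$ preserves $\eta$ and $J$. Let $H_1,H_2$ be its generators. Since $\xi_0=H_1+H_2$, the pair $(\eta,J)$ is Sasakian. Let $S_j=S(L_j)\subset M_\bfa$, so that $S_1$ is the zero set of $H_2$ and $S_2$ is that of $H_1$.

\begin{lemma}\label{maximal}
$T$ is a maximal torus in the CR automorphism group of $M_\bfa$.
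\end{lemma}

\begin{proof}
Let $X$ be an infinitesimal CR automorphism commuting with $T$. It preserves $\xi_0$ and $\eta$, so it is a Killing field, and it is tangent to $S_1$. Its restriction to $S_1$ projects to a holomorphic vector field $Y$ on $\Sigma_g$ with $a_1\iota_Y\omega=-d(\eta(X))$. Thus $Y$ has a zero, and $g\geq1$ forces $Y=0$. So $\eta(X)$ is constant on $S_1$, and after subtracting a multiple of $H_1$ we may assume that $X$ vanishes on $S_1$.

At a point of $S_1$ the derivative of $X$ is now an infinitesimal rotation of the normal 2-plane, so it agrees with the derivative of a multiple of $H_2$. A Killing field is determined by its 1-jet at one point. Hence $X$ is that multiple of $H_2$.
\end{proof}

The unreduced Sasaki cone \cite{BGS08}, which consists of the generators $\xi$ of $T$ with $\eta(\xi)>0$, is therefore
$$\gt^+=\{\xi_\bfv=v_1H_1+v_2H_2\mid v_1,v_2>0\}.$$
The Sasakian structure on $(\cald,J)$ with Reeb field $\xi_\bfv$ has contact form
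\begin{equation}\label{oldform}
\eta_\bfv=\frac{t_1\theta_1+t_2\theta_2}{v_1t_1+v_2t_2}.
\end{equation}
The cone $\kappa(\cald,J)$ is the quotient of $\gt^+$ by the finite Weyl group. It has dimension two, and it has a unique CSC ray if $\gt^+$ does.

\begin{remark}
These are the Sasaki cones of \cite{BT14}. The join $M^5_{g,l,\mathbf w}$ used there is the $S^3$-bundle associated, with weights $(lw_1,lw_2)$, to a primitive circle bundle over $\Sigma_g$. It is $M_\bfa$ for $\bfa=l\mathbf w$, and its contact form is \eqref{oldform} with $\bfv=\mathbf w$; see \cite[Section 4.1]{BT23}. Our proof does not use this identification.
\end{remark}

\section{Families of Sasaki Cones}\label{families}

\subsection{The Common Contact Structure}

\begin{proposition}\label{same}
Up to diffeomorphisms preserving the contact form, $(M_\bfa,\eta)$ depends only on $N=a_1+a_2$. Different values of $N$ give inequivalent contact structures.
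\end{proposition}

\begin{proof}
Consider a smooth path of rank two Hermitian bundles with fat connections. Identifying the bundles unitarily, we obtain contact forms $\eta_s$ on one manifold, all with Reeb field $\xi_0$. As $\dot\eta_s(\xi_0)=0$, there is a unique $X_s\in\ker\eta_s$ with $\iota_{X_s}d\eta_s=-\dot\eta_s$. Its flow $\psi_s$ satisfies $\frac{d}{ds}\psi_s^*\eta_s=0$; this is the Gray--Moser argument. It therefore suffices to join all the bundles $L_1\oplus L_2$ with $a_1+a_2=N$ by such paths.

Choose $N-2$ disjoint discs $U_n\subset\Sigma_g$ with oriented polar coordinates $(r,\vartheta)$. On the trivial line bundle over $U_n$ take the connection $d+i\chi(r)d\vartheta$, where $\chi$ is non-decreasing, equal to $0$ near the center, and equal to $1$ near the boundary. Near the boundary the section $e^{-i\vartheta}$ is parallel, and we use it to glue to the trivial flat line bundle outside $U_n$. This gives a line bundle $K_n$ of degree $-1$ with $A\geq0$. Also fix a line bundle $K$ of degree $-1$ with $A=1$.

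For a tuple of lines $\ell=(\ell_n)\in(\bbc\bbp^1)^{N-2}$, let $W_\ell$ be the bundle with connection that is the trivial flat $\bbc^2$ outside the discs and is
$$(K_n\otimes\ell_n)\oplus\ell_n^\perp\quad\text{over }U_n.$$
It has $A\geq0$, so $K\otimes W_\ell$ is fat. These bundles form a smooth family over the connected manifold $(\bbc\bbp^1)^{N-2}$.

Now let $a_1-1$ of the lines be the first coordinate axis, and let the other $a_2-1$ be the second. Then $K\otimes W_\ell$ is an orthogonal sum of two line bundles with fat connections, of degrees $-a_1$ and $-a_2$. As smooth Hermitian bundles they are $L_1$ and $L_2$. On a line bundle the curvature is an affine function of the connection, so the straight segments to the Chern connections of $L_1$ and $L_2$ consist of fat connections. This proves the first claim.

For the second, $\cald\oplus\bbc$ is the pullback of $T\Sigma_g\oplus E$, and the Gysin sequence gives $H^2(M_\bfa,\bbz)\cong H^2(\Sigma_g,\bbz)$. So $c_1(\cald)$ is $N+2g-2>0$ times a generator, and this determines $N$.
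\end{proof}

Put $\epsilon=0$ if $M$ is the trivial bundle and $\epsilon=1$ if it is not. For $k\in\bbz^+$ consider the pairs
\begin{equation}\label{pairs}
\bfa=(k+m+\epsilon,\ k-m),\qquad m=0,\ldots,k-1.
\end{equation}
All have $N=2k+\epsilon$. By Proposition \ref{same} we may identify the corresponding $(M_\bfa,\cald)$ with a single contact manifold $(M,\cald_k)$, and the $\cald_k$ are pairwise inequivalent. Let $J_m$ and $T_m$ be the CR structure and the torus carried over from $M_\bfa$. Together with Lemma \ref{maximal}, this proves the first assertion of Theorem \ref{main} and part (1).

\subsection{Non-conjugate Circles and Tori}

\begin{proposition}\label{nonconj}
Let $h\neq1$ be an element of $T_m$ with a fixed point. If $m'\neq m$, no homeomorphism of $M$ conjugates $h$ into $T_{m'}$.
\end{proposition}

\begin{proof}
The fixed set of a non-trivial element of $T$ on $M_\bfa$ is empty, $S_1$ or $S_2$. The circle bundle $S_j$ has Euler number $-a_j$, so its first homology group is $\bbz^{2g}\oplus\bbz/a_j\bbz$. Thus the topology of the fixed set of $h$ determines an entry of $\bfa$. No integer occurs in two of the pairs \eqref{pairs}.
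\end{proof}

A lift of the fiberwise rotation of $\bbp(L_1\oplus L_2)$ is generated by $H_2+n\xi_0$ for some $n\in\bbz$. Its weights $n$ and $n+1$ are not both $\pm1$, so it contains an element $h$ as above. This proves part (3) of Theorem \ref{main}.

\section{Constant Scalar Curvature Constructions}\label{csc}

Fix $\bfa$ and any $\xi_\bfv\in\gt^+$, and put $c=v_2/v_1$, which need not be rational. Let $\bar J$ be the transverse holomorphic structure that $J$ induces on the foliation by $\xi_\bfv$. Let $\cals(\xi_\bfv,\bar J)$ be the space of Sasakian structures with this Reeb field and this transverse holomorphic structure. The ray of $\xi_\bfv$ is CSC when this space contains a CSC structure. The scalar curvature of a Sasaki metric differs from the transverse scalar curvature $s^T$ by a constant, so we work with $s^T$.

\subsection{An Explicit Contact Form}
Replace $t_j$ by $v_jt_j/a_j$ in \eqref{oldform}. This gives the smooth $T$-invariant 1-form
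\begin{equation}\label{newform}
\teta=\frac1Q\Bigl(\frac{v_1}{a_1}\,t_1\theta_1+\frac{v_2}{a_2}\,t_2\theta_2\Bigr),
\qquad Q=\frac{v_1^2}{a_1}\,t_1+\frac{v_2^2}{a_2}\,t_2,
\end{equation}
which satisfies $\teta(\xi_\bfv)=1$. We express everything through the moment map $x=v_2\teta(H_2):M_\bfa\to[0,1]$, for which
\begin{equation}\label{xdef}
x=\frac{v_2^2t_2}{a_2Q},\qquad 1-x=\frac{v_1^2t_1}{a_1Q}.
\end{equation}
On the dense open set $M^\circ$ where $t_1t_2\neq0$, put
$$y=\frac{\log t_2}{2v_2}-\frac{\log t_1}{2v_1},\qquad \theta=\frac{\theta_2}{v_2}-\frac{\theta_1}{v_1}.$$
Then $\teta=\theta_1/v_1+x\theta$, so
\begin{equation}\label{kform}
d\teta=p\,\omega+dx\wedge\theta,\qquad
p=\frac{a_1}{v_1}(1-x)+\frac{a_2}{v_2}\,x=\frac{v_1t_1+v_2t_2}{Q}.
\end{equation}
Also $d\theta=p'\omega$, where a prime denotes $d/dx$. Since $x/(1-x)$ is a constant multiple of $t_2/t_1$,
$$dy=\frac{v_1t_1+v_2t_2}{2v_1v_2}\,\frac{dt_2}{t_1t_2}=\frac{pQ}{2v_1v_2}\,\frac{dx}{x(1-x)}.$$
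By \eqref{xdef} and $t_1+t_2=1$ we have $1/Q=a_1(1-x)/v_1^2+a_2x/v_2^2$. Therefore
\begin{equation}\label{F}
dx=\frac Fp\,dy,\qquad F=2x(1-x)\Bigl(a_1c\,(1-x)+\frac{a_2}{c}\,x\Bigr).
\end{equation}
The weights $v_j/a_j$ were chosen to make $F$ a polynomial of degree at most three.

Let $w$ be a local holomorphic coordinate on $\Sigma_g$, and let $u_j$ be the fiber coordinate of $L_j$ in a local holomorphic frame. Locally where $u_1u_2\neq 0$, set $\zeta=v_2^{-1}\log u_2-v_1^{-1}\log u_1$. The holomorphic map $(w,\zeta)$ is a submersion from an open subset of $E$, and its kernel is spanned by $\xi_\bfv$ and $J\xi_\bfv$. So it restricts to transverse holomorphic coordinates for $\bar J$ on $M^\circ$. The function $y$ is $\operatorname{Re}\zeta$ plus a function on $\Sigma_g$. Hence the identity $\theta=d^cy$, which holds on $E$ by definition, also holds for the transverse operator $d^c$.

\begin{lemma}\label{sasaki}
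The form $\teta$ is the contact form of a $T$-invariant Sasakian structure $\tilde\cals_\bfv\in\cals(\xi_\bfv,\bar J)$.
\end{lemma}

\begin{proof}
The difference $\teta-\eta_\bfv$ is basic. So we need only show that $d\teta$ is a positive transverse $(1,1)$-form; the Sasakian structure is then obtained by lifting $\bar J$ to $\ker\teta$.

The function $x$ is fractional linear in $t_2$, with positive derivative on the closed interval $[0,1]$. By \eqref{kform}, $d\teta$ is thus a combination of $\omega$ and $\sigma=dt_2\wedge\theta$ whose coefficients are smooth and positive on all of $M_\bfa$. In particular $\sigma$ extends smoothly to $M_\bfa$. Both $\omega$ and $\sigma$ are semipositive $(1,1)$-forms, the latter because it is a positive multiple of $dy\wedge d^cy$ on $M^\circ$.

The same computation, with $v_2t_2/(v_1t_1+v_2t_2)$ in place of $x$, shows that the transverse K\"ahler form $d\eta_\bfv$ is also a combination of $\omega$ and $\sigma$. So these two forms have no common transverse null vector, and $d\teta$ is positive.
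\end{proof}

\subsection{Scalar Curvature}

\begin{lemma}\label{scalar}
The transverse scalar curvature of $\tilde\cals_\bfv$ is constant if $c$ is a zero of
$$f(c)=a_1^2c^2+a_1(2a_2+g-1)\,c-a_2(2a_1+g-1)-\frac{a_2^2}{c}.$$
Otherwise it is a strictly monotone function of $x$.
\end{lemma}

\begin{proof}
On $M^\circ$, equations \eqref{kform} and \eqref{F} give
$$(d\teta)^2=2F\,\omega\wedge dy\wedge d^cy=F\,\omega\wedge i\,d\zeta\wedge d\bar\zeta.$$
So the transverse Ricci form is $\rho=2(1-g)\omega-\frac12dd^c\log F$. By \eqref{F}, $d^c\log F=(F'/p)\theta$, and hence
$$dd^c\log F=(F'/p)'\,dx\wedge\theta+(F'p'/p)\,\omega.$$
With respect to $d\teta$ the forms $dx\wedge\theta$ and $\omega$ have traces $1$ and $1/p$. Therefore
\begin{equation}\label{sT}
s^T=2\tr\rho=\frac{4(1-g)-F''}{p},
\end{equation}
and by continuity this holds on all of $M_\bfa$.

The numerator and the denominator are affine in $x$, and $p>0$ on $[0,1]$. So $s^T$ is constant if its values at $x=0$ and $x=1$ agree, and is strictly monotone if they do not. From \eqref{F} these values are
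$$\frac{4v_1}{a_1}\Bigl(1-g+2a_1c-\frac{a_2}{c}\Bigr)\qquad\text{and}\qquad
\frac{4v_2}{a_2}\Bigl(1-g+\frac{2a_2}{c}-a_1c\Bigr).$$
Their difference is $4v_1f(c)/(a_1a_2)$.
\end{proof}

\subsection{The CSC Ray}
We use the Sasaki--Futaki obstruction of \cite[Section 5]{BGS08} and \cite{FOW09} in the following integral form, for which see also \cite[Sections 2.2 and 3.1]{BHLT17}.

\emph{Suppose that a space $\cals(\xi,\bar J)$ on a closed manifold contains a CSC structure. Take any structure in $\cals(\xi,\bar J)$, with contact form $\hat\eta$, volume form $d\mu$, and transverse scalar curvature $s^T$ of mean $\bar s$. Then every infinitesimal automorphism $X$ of that structure satisfies}
\begin{equation}\label{futaki}
\int(s^T-\bar s)\,\hat\eta(X)\,d\mu=0.
\end{equation}

\begin{proposition}\label{ray}
The function $f$ has exactly one positive zero $c_\bfa$, and $v_2=c_\bfa v_1$ is the only CSC ray in $\gt^+$. On this ray the structures $\tilde\cals_\bfv$ are CSC.
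\end{proposition}

\begin{proof}
Since $g\geq1$, the function $f$ increases strictly from $-\infty$ to $+\infty$ on $(0,\infty)$. At its zero, $\tilde\cals_\bfv$ is CSC by Lemma \ref{scalar}. For any other $c$, the function $s^T=s^T(x)$ of $\tilde\cals_\bfv$ is strictly monotone. If $\bar x$ denotes the mean of $x$, then
$$\int(s^T-\bar s)\,x\,d\mu=\int\bigl(s^T(x)-s^T(\bar x)\bigr)(x-\bar x)\,d\mu\neq0,$$
because the last integrand has one sign and is not identically zero. As $x=\teta(v_2H_2)$, condition \eqref{futaki} fails. So $\cals(\xi_\bfv,\bar J)$ contains no CSC structure.
\end{proof}

\subsection{The Hamiltonian 2-form}
In this subsection $\nabla$ is the transverse Levi-Civita connection of $\tilde\cals_\bfv$, and we write $J$ for $\bar J$. A real $(1,1)$-form $\phi$ is \emph{Hamiltonian} \cite{ACG06} if, for all $X$,
\begin{equation}\label{ham}
2\nabla_X\phi=d(\tr\phi)\wedge(JX)^\flat-d^c(\tr\phi)\wedge X^\flat.
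\end{equation}
It is non-trivial if it is not a multiple of the K\"ahler form. Metrics of Calabi type are known to carry such forms \cite{ACG06}, and we include the verification.

\begin{lemma}\label{hamlemma}
The form $\phi=p\,(d\teta-p\,\omega)$ is a non-trivial Hamiltonian 2-form for the transverse K\"ahler structure of $\tilde\cals_\bfv$.
\end{lemma}

\begin{proof}
The form $\phi$ is smooth and has eigenvalues $0$ and $p$. So it is non-trivial, $\tr\phi=p$, and it suffices to check \eqref{ham} on $M^\circ$. Put $\Theta=F/p$. Then
$$d^cx=\Theta\theta,\qquad \phi=\frac p\Theta\,dx\wedge d^cx,\qquad dd^cx=\Theta'\,dx\wedge\theta+\Theta p'\omega.$$
By \eqref{kform}, the transverse tangent space is the orthogonal sum of the complex lines $\calh=\ker(dx\wedge\theta)$ and $\calv=\ker\omega$, and the gradient of $x$ spans $\calv$ over $\bbc$. Since $x$ is a Killing potential, $\nabla_Xd^cx=\frac12\iota_Xdd^cx$.

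For $X\in\calh$ this gives $\nabla_Xdx=\frac{\Theta p'}{2p}X^\flat$. Hence
$$2\nabla_X\phi=p'\bigl(X^\flat\wedge d^cx+dx\wedge(JX)^\flat\bigr),$$
which is \eqref{ham}. For $X\in\calv$ it gives $\nabla_Xdx=\frac12\Theta'X^\flat$. So $\calv$ and its area form $dx\wedge\theta$ are parallel in the direction $X$, and both sides of \eqref{ham} equal $2\,dp(X)\,dx\wedge\theta$.
\end{proof}

Proposition \ref{ray} and Lemma \ref{hamlemma}, applied to the pairs \eqref{pairs}, give part (2). This completes the proof of Theorem \ref{main}.

\begin{remark}
With $\bfa=l\mathbf w$, the equation $cf(c)=0$ is, up to the factor $l$, the cubic found in \cite{BT14}. The CSC ray is quasi-regular exactly when $c_\bfa$ is rational. Our transverse metric is $p\,g_{\Sigma_g}+dx^2/\Theta+\Theta\theta^2$, which is the admissible form used there. For any CSC metric of this form, \eqref{sT} forces $p\Theta$ to be a polynomial of degree at most three, so it is determined by its prescribed values and slopes at the two endpoints. Thus on the CSC ray $\tilde\cals_\bfv$ is the unique admissible CSC structure of \cite{BT14}.
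\end{remark}

\begin{example}
Take $g=2$ and $\bfa=(12,1)$, one of the cases considered in \cite{BT14}. This is the cone with $k=6$ and $m=5$ on the non-trivial bundle. Here $f(c)=144c^2+36c-25-1/c$, so $c_\bfa=1/3$. For $\bfv=(3,1)$ the CSC contact form is
$$\teta=\frac{t_1\theta_1+4t_2\theta_2}{3t_1+4t_2},$$
and $s^T=4$.
\end{example}

\end{document}
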